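\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathcal{E}}

\begin{document}
\title{Residually Finite Tubular Groups via Permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20E26, 20E06, 20F10}
\keywords{Residual Finiteness, Tubular Groups, Permutation Representations}

\begin{abstract}
Hoda, Wise and Woodhouse characterized the residually finite tubular groups as the virtually primitive ones, and also as those with separable edge groups.
We give a short proof of their theorem, in which finite quotients are obtained by matching the cycles of two permutations.
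We also show that residual finiteness is decidable for every tubular group.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{tubular group} is the fundamental group of a finite graph of groups whose vertex groups are $\Z^2$ and whose edge groups are $\Z$.
A group is \emph{residually finite} if each of its nontrivial elements survives in some finite quotient.
Hoda, Wise and Woodhouse \cite{HWW} determined which tubular groups have this property.
Our aim is to derive their characterization from the definitions and the action on the Bass--Serre tree alone.

\subsection{Brief Survey of Earlier Work}
Tubular groups include Gersten's free-by-cyclic group that is not CAT(0) \cite{Gersten}, Wise's non-Hopfian CAT(0) group \cite{Wise96}, and the snowflake groups of Brady and Bridson \cite{BB}.
Andreadakis, Raptis and Varsos characterized the residually finite HNN extensions of f.g.\ abelian groups \cite{ARV}.
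Raptis, Talelli and Varsos gave a criterion for graphs of f.g.\ torsion-free nilpotent groups in terms of Mal'cev completions \cite{RTV}.
Kim's work \cite{Kim} shows that primitive tubular groups, defined below, are residually finite.

The proof in \cite{HWW} maps tubular groups onto graphs of finite groups, called local quotients.
It uses the normal form theorem in these quotients, their virtual freeness \cite{KPS}, and the residual finiteness of free groups.
Recently Wise proved the stronger result that virtually primitive tubular groups are linear \cite{Wise26}.
Together with Mal'cev's theorem this gives a second proof that they are residually finite. For the converse he relies on \cite{HWW}.

\subsection{Statement of Results}
For $w=(a,b)\in\Z^2$ we write $\gcd(w)=\gcd(a,b)$.
An element of a free abelian group is \emph{primitive} if it is nonzero and is not a proper multiple of another element.
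A tubular group is \emph{primitive} if both images of each edge group generator are primitive in their vertex groups.

\begin{thm}[Hoda--Wise--Woodhouse]\label{thm:intro}
For tubular groups, residual finiteness is equivalent to virtual primitivity.
\end{thm}

This is contained in Theorem~\ref{thm:main}, where we prove the equivalence of all six conditions of \cite[Thm.~4.3]{HWW}.
One of them, having a \emph{primitive target}, says that the vertex groups can be embedded in $\Z^2$ so that the two images of each edge group generator have the same $\gcd$.
These two vectors then translate $(\Z/n)^2$ in cycles of equal length, and any matching of their cycles can serve as a stable letter.
A suitable matching makes a prescribed element act nontrivially.

This construction replaces the local quotients and the three results applied to them.
It works for $G$ itself, with no passage to a primitive subgroup.
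As a result the six conditions close up into a single cycle, where \cite{HWW} proves nine implications.
The other five steps of our cycle are condensed versions of arguments in \cite{HWW}.

The construction has classical ingredients.
Extending partial permutations along a reduced word is Schreier's method for free groups \cite{Schreier}.
Matching orbits of edge groups is familiar from graphs of finite groups \cite[\S II.2.6]{Serre}.
Choosing finite quotients of the vertex groups that keep a word reduced goes back to Baumslag \cite{Baumslag}, and is also done in \cite{HWW}.

An algorithm that recognizes residual finiteness when there is one vertex group is given in \cite[Thm.~1.2]{HWW}, and the general case is left open there.
A short argument, which is not needed for Theorem~\ref{thm:intro}, handles all graphs at once.

\begin{thm}\label{thm:decide}
There is an algorithm that takes a finite graph of groups with $\Z^2$ vertex groups and $\Z$ edge groups, and decides whether its fundamental group is residually finite.
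\end{thm}

\subsection{Two Motivating Examples}

\begin{exmp}
Let $G=\langle\, \Z^2,t \mid (1,0)^t=(0,2)\,\rangle$.
The translations of $(\Z/4)^2$ by $(1,0)$ and $(0,2)$ have cycles of lengths $4$ and $2$, so no permutation can play the role of $t$.
Now embed the vertex group in $\Z^2$ by $(a,b)\mapsto(2a,b)$.
The two vectors become $(2,0)$ and $(0,2)$, and for even $n$ both translate $(\Z/n)^2$ in cycles of length $n/2$.
We obtain an action of $G$ by letting $t$ carry the cycles of the first to the cycles of the second in any way that respects their cyclic orders.
\end{exmp}

\begin{exmp}
For integers $p\geq q\geq 1$, consider the snowflake group
\[ G_{pq}=\langle\, \Z^2,s,t \mid (q,0)^s=(p,1),\ (q,0)^t=(p,-1)\,\rangle. \]
By Theorem~\ref{thm:main}, it is residually finite exactly when there are independent $a,b\in\Z^2$ such that $qa$, $pa+b$ and $pa-b$ have the same $\gcd$.
This common value $q\gcd(a)$ must divide $\gcd(2pa)=2p\gcd(a)$, so $q\mid 2p$.
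Conversely, if $q\mid 2p$ then $a=(1,0)$ and $b=(-p,q)$ give the vectors $(q,0)$, $(0,q)$ and $(2p,-q)$, each with $\gcd$ equal to $q$.
This recovers Button's classification \cite{Button}; compare \cite[\S 6]{HWW}.
\end{exmp}

\subsection{Outline of the paper}
Section~\ref{sec:prim} fixes notation and states the conditions of the theorem in terms of vectors.
Section~\ref{sec:perm} constructs the permutations, and Section~\ref{sec:char} proves the characterization.
Section~\ref{sec:decide} gives the algorithm.

\section{Splittings and Primitivity}\label{sec:prim}

We follow the conventions of \cite[\S I.5]{Serre}.
Let $\Gamma$ be a finite connected graph and let $\E$ be its set of oriented edges.
An edge $e\in\E$ has an initial vertex $\iota e$ and a reverse $\bar e\neq e$.
A tubular splitting over $\Gamma$ consists of groups $G_v\cong\Z^2$, written additively, and nonzero elements $u_e\in G_{\iota e}$.
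Here $u_e$ and $u_{\bar e}$ are the two images of a generator of the edge group.

The \emph{path group} is generated by the groups $G_v$ and letters $t_e$, subject to
\begin{equation}\label{eq:rel}
 t_{\bar e}=t_e^{-1},\qquad u_e\,t_e=t_e\,u_{\bar e}\qquad(e\in\E).
\end{equation}
The tubular group $G$ is its subgroup consisting of the products
\begin{equation}\label{eq:word}
 h_0\,t_{e_1}h_1\cdots t_{e_\ell}h_\ell,
\end{equation}
where $e_1\cdots e_\ell$ is a closed path at a base vertex, with successive vertices $v_0,\dots,v_\ell$, and $h_i\in G_{v_i}$.

Except in Section~\ref{sec:perm}, we regard each $G_v$ as a subgroup of $G$ by conjugating along a fixed path to the base vertex.
Then $u_e$ and $u_{\bar e}$ are conjugate in $G$.
Each oriented edge of the Bass--Serre tree $T$ has a translate with stabilizer $\langle u_e\rangle$ and initial vertex stabilizer $G_{\iota e}$, for some $e\in\E$.
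A subgroup of $G$ is \emph{separable} if it is an intersection of finite index subgroups.

\subsection{Domains, Targets and Tuples}
A \emph{rigid morphism} between tubular splittings over $\Gamma$ is given by injections of corresponding vertex and edge groups that commute with the attaching maps.
As in \cite{HWW}, a \emph{primitive domain} for $G$ is a rigid morphism to $G$ from a primitive tubular group, and a \emph{primitive target} is a rigid morphism from $G$ to a primitive tubular group.

An injection $\Z\to\Z$ is described up to sign by its index.
So by a \emph{tuple} we mean a family of positive integers $(k_e)_{e\in\E}$ with $k_e=k_{\bar e}$, and the two definitions read as follows.
\begin{itemize}
\item A primitive domain is a tuple $(k_e)$ together with finite index subgroups $L_v\leqslant G_v$, such that each $k_eu_e$ is a primitive element of $L_{\iota e}$.
\item A primitive target is a tuple $(d_e)$ together with embeddings $G_v\hookrightarrow\Z^2$, under which $\gcd(u_e)=d_e$ for each $e$.
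\end{itemize}
Finally, a tuple $(k_e)$ is \emph{regulating} if each $k_eu_e$ is primitive in $M_{\iota e}$, where
\[ M_v=\langle\, k_eu_e : \iota e=v\,\rangle\leqslant G_v. \]

\subsection{Finite Index Subgroups}
A finite index subgroup of $G$ inherits a tubular splitting from its action on $T$.
We say that $G$ is \emph{virtually primitive} if one of these splittings is primitive.
Let $R_e$ be the maximal cyclic subgroup of $G_{\iota e}$ containing $u_e$.

\begin{lem}\label{lem:normal}
$G$ is virtually primitive if and only if it has a finite index normal subgroup $N$ with $N\cap R_e\leqslant\langle u_e\rangle$ for all $e\in\E$.
\end{lem}

\begin{proof}
A maximal cyclic subgroup of $\Z^2$ meets a finite index subgroup $L$ in a maximal cyclic subgroup of $L$.
Hence primitivity passes to finite index subgroups, and we need only consider normal subgroups $N$.
For these it suffices to inspect one oriented edge in each $G$-orbit.
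The edge group $N\cap\langle u_e\rangle$ is maximal cyclic in $N\cap G_{\iota e}$ exactly when it equals $N\cap R_e$.
\end{proof}

\section{Permutation Representations}\label{sec:perm}

Permutations act on the right.

\begin{lem}\label{lem:match}
Let $\alpha$ and $\beta$ be permutations of a finite set, all of whose cycles have one common length.
Suppose $x_1,\dots,x_r$ lie in distinct cycles of $\alpha$, and $y_1,\dots,y_r$ lie in distinct cycles of $\beta$.
Then there is a permutation $\tau$ with $\alpha\tau=\tau\beta$ and $x_i\tau=y_i$ for each $i$.
\end{lem}

\begin{proof}
The two permutations have equally many cycles.
Extend both lists so that they contain one point from each cycle, and let $\tau$ send $x_i\alpha^j$ to $y_i\beta^j$.
\end{proof}

\begin{prop}\label{prop:perm}
A tubular group with a primitive target is residually finite.
\end{prop}

\begin{proof}
Regard each $G_v$ as a subgroup of $\Z^2$, with $\gcd(u_e)=\gcd(u_{\bar e})=d_e$.
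Write a nontrivial $g\in G$ in the form \eqref{eq:word} with $\ell$ minimal.
If $e_{i+1}=\bar e_i$ then $h_i\notin\langle u_{e_{i+1}}\rangle$, since otherwise \eqref{eq:rel} would shorten the word.
Choose a positive common multiple $n$ of the $d_e$ such that
\begin{equation}\label{eq:n}
 h_i\notin\langle u_{e_{i+1}}\rangle+n\Z^2\quad\text{whenever } e_{i+1}=\bar e_i,
\end{equation}
and such that $h_0\notin n\Z^2$ if $\ell=0$.
Any large common multiple works, because $\langle u_e\rangle+n\Z^2=d_e\Z\times n\Z$ in a basis where $u_e=(d_e,0)$.

Let each vertex group act on the finite set
\[ \Omega=(\Z/n)^2\times\{0,1,\dots,\ell\} \]
by translating the first factor.
We call the second coordinate the \emph{level}.
Each cycle of $u_e$ or $u_{\bar e}$ stays in one level and has length $n/d_e$.
We will choose permutations $t_e$ satisfying \eqref{eq:rel} so that, for $1\leq i\leq\ell$,
\begin{equation}\label{eq:step}
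 t_{e_i}\colon (h_{i-1},\,i-1)\mapsto(0,i)
 \qquad\text{and}\qquad
 t_{\bar e_i}\colon (0,i)\mapsto(h_{i-1},\,i-1).
\end{equation}

For a given $e$, this prescribes $t_e$ at the points $(h_i,i)$ with $e_{i+1}=e$ and at the points $(0,i)$ with $\bar e_i=e$.
Two of these share a level only when $e_{i+1}=e=\bar e_i$, and then \eqref{eq:n} puts them in different cycles of $u_e$.
So all of them lie in distinct cycles of $u_e$.
Their prescribed images are the points at which $t_{\bar e}$ is prescribed, and for the same reason these lie in distinct cycles of $u_{\bar e}$.
Lemma~\ref{lem:match} now provides $t_e$ for one edge of each pair $\{e,\bar e\}$, and we set $t_{\bar e}=t_e^{-1}$.

The path group thus acts on $\Omega$.
By \eqref{eq:step}, the successive letters of $g$ move the point $(0,0)$ along
\[ (0,0)\mapsto(h_0,0)\mapsto(0,1)\mapsto(h_1,1)\mapsto\cdots\mapsto(h_\ell,\ell). \]
The last point differs from the first, so $g$ acts nontrivially on $\Omega$.
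\end{proof}

\section{Characterizing Residual Finiteness}\label{sec:char}

\begin{thm}[Hoda--Wise--Woodhouse]\label{thm:main}
These conditions on a tubular group $G$ are equivalent:
\begin{enumerate}
\item $G$ is residually finite.
\item Each edge group is separable in $G$.
\item $G$ is virtually primitive.
\item $G$ has a primitive domain.
\item $G$ has a regulating tuple.
\item $G$ has a primitive target.
\end{enumerate}
\end{thm}

\begin{proof}
$(1\Rightarrow2)$\
An edge group has the form $C=A\cap A'$, where $A$ and $A'$ stabilize adjacent vertices of $T$.
Being noncyclic, $A$ fixes only one vertex, so every element centralizing $A$ lies in $A$. The same holds for $A'$.
Thus each $g\notin C$ fails to commute with some $s\in A\cup A'$.
Take a finite quotient in which $[g,s]$ survives.
The preimage of the centralizer of the image of $s$ has finite index, contains $C$, and omits $g$.

$(2\Rightarrow3)$\
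The subgroup $\langle u_e\rangle$ has finitely many nontrivial cosets in $R_e$.
Separating it from a representative of each gives a finite index subgroup $J_e\leqslant G$ with $J_e\cap R_e=\langle u_e\rangle$.
Apply Lemma~\ref{lem:normal} to the normal core of $\bigcap_e J_e$.

$(3\Rightarrow4)$\
Take $N$ as in Lemma~\ref{lem:normal}.
Let $L_v=N\cap G_v$ and let $k_e$ be the order of $u_e$ in $G/N$.
Then $k_e=k_{\bar e}$, as $u_e$ and $u_{\bar e}$ are conjugate.
The element $k_eu_e$ generates $N\cap\langle u_e\rangle=L_{\iota e}\cap R_e$, so it is primitive in $L_{\iota e}$.

$(4\Rightarrow5)$\
Each $k_eu_e$ is primitive in $L_{\iota e}$, and hence in the subgroup $M_{\iota e}$.

$(5\Rightarrow6)$\
Extend a basis of $M_v$ to two independent elements of $G_v$, and let $L_v\cong\Z^2$ be the subgroup they generate.
As $M_v$ is a direct factor of $L_v$, each $k_eu_e$ is primitive in $L_{\iota e}$.
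Let $m$ be a positive common multiple of all the $k_e$ and all the indices $[G_v:L_v]$.
Then $h\mapsto mh$ embeds $G_v$ in $L_v$, and sends $u_e$ to $m/k_e$ times a primitive element.
This is a primitive target with $d_e=m/k_e$.

$(6\Rightarrow1)$\
See Proposition~\ref{prop:perm}.
\end{proof}

\begin{rem}
The theorem is unchanged if in (3) the finite index subgroup may have any primitive tubular splitting, not necessarily the inherited one.
Such a subgroup is its own primitive target, so it is residually finite by Proposition~\ref{prop:perm}, and hence so is $G$.
\end{rem}

\section{Deciding Residual Finiteness}\label{sec:decide}

We bound the size of a regulating tuple, one prime at a time.
If $\Gamma$ has no edges then $G=\Z^2$, so assume that it has $r\geq1$ unoriented edges.
Fix coordinates $G_v\cong\Z^2$.
Let $D$ be the least common multiple of the numbers $\gcd(u_e)$ and the nonzero numbers $|\det(u_e,u_f)|$ with $\iota e=\iota f$.
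Let $\nu_p$ be the $p$-adic valuation, with $\nu_p(0)=\infty$.

Let $\E_v=\{e:\iota e=v\}$.
A subset $B\subset\E_v$ is a \emph{basis at $v$} if $(u_b)_{b\in B}$ is a basis for the rational span of $\{u_e:e\in\E_v\}$.
For $e\in\E_v$ we then write
\[ u_e=\sum_{b\in B}c^B_{eb}\,u_b\qquad\text{with } c^B_{eb}\in\Q. \]
Up to sign, each nonzero $c^B_{eb}$ is a ratio of two divisors of $D$.
This is Cramer's rule when $|B|=2$, and when $|B|=1$ the ratio is $\gcd(u_e)/\gcd(u_b)$.
Hence
\begin{equation}\label{eq:coeff}
 |\nu_p(c^B_{eb})|\leq\nu_p(D)\quad\text{whenever }c^B_{eb}\neq0.
\end{equation}

\begin{lem}\label{lem:local}
A tuple $(k_e)$ is regulating if and only if for each prime $p$ and vertex $v$ there is a basis $B$ at $v$ with
\begin{equation}\label{eq:local}
 \min_{b\in B}\big(\nu_p(k_e)-\nu_p(k_b)+\nu_p(c^B_{eb})\big)=0\quad\text{for all }e\in\E_v.
\end{equation}
\end{lem}

\begin{proof}
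Let $w_e=k_eu_e$.
The tuple is regulating exactly when $w_e\notin pM_v$ for all $p$, $v$ and $e\in\E_v$.
Fix $p$ and $v$, and let $M=M_v\otimes\Z_{(p)}$ be the localization at $p$.
Since $M/pM=M_v/pM_v$, the requirement is that no $w_e$ lies in $pM$.
We have
\[ w_e=\sum_{b\in B}\frac{k_e}{k_b}\,c^B_{eb}\,w_b. \]
So \eqref{eq:local} says that all these coefficients lie in $\Z_{(p)}$, and that for no $e$ do they all lie in $p\Z_{(p)}$.
Equivalently, $(w_b)_{b\in B}$ is a $\Z_{(p)}$-basis of $M$ and no $w_e$ lies in $pM$.
Finally, by Nakayama's lemma the generating family $(w_e)_{e\in\E_v}$ of the free module $M$ always contains a basis.
\end{proof}

\begin{prop}\label{prop:bound}
If $G$ has a regulating tuple, then it has one whose entries all divide $D^{r-1}$.
\end{prop}

\begin{proof}
Let $(k_e)$ be regulating.
Fix a prime $p$, and let $\delta=\nu_p(D)$ and $x_e=\nu_p(k_e)$.
Mark the values $x_e$ on a line; there are at most $r$ of them.
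Shrink to length $\delta$ each gap between consecutive values that is longer than $\delta$, and translate so that the least value is $0$.
This moves $x_e$ to an integer $y_e=y_{\bar e}$ with $0\leq y_e\leq(r-1)\delta$.

We claim that if $|c|\leq\delta$, then $x_e-x_f\geq c$ implies $y_e-y_f\geq c$.
If no gap between $x_e$ and $x_f$ was shrunk, the difference is unchanged.
Otherwise $|x_e-x_f|>\delta$, so $x_e-x_f\geq c$ forces $x_e>x_f$, and then $y_e-y_f\geq\delta\geq c$.

For each $e$, equation \eqref{eq:local} says that $x_e-x_b\geq-\nu_p(c^B_{eb})$ for every $b$ with $c^B_{eb}\neq0$, and that $x_b-x_e\geq\nu_p(c^B_{eb})$ for at least one such $b$.
By \eqref{eq:coeff} and the claim, these inequalities hold with $y$ in place of $x$.

Do this for every prime, and write $y_e(p)$ for the result.
Note that $y_e(p)=0$ when $p\nmid D$.
The numbers $k'_e=\prod_p p^{y_e(p)}$ divide $D^{r-1}$, and they form a regulating tuple by Lemma~\ref{lem:local}.
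\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decide}]
List the finitely many tuples whose entries divide $D^{r-1}$.
For each, compute a basis of every $M_v$ by integer row reduction, and test whether each $k_eu_e$ is primitive in $M_{\iota e}$.
By Theorem~\ref{thm:main} and Proposition~\ref{prop:bound}, $G$ is residually finite exactly when some tuple passes.
\end{proof}

\end{document}
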